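# Covariant Polymer Black Hole Thermodynamics: Uniqueness of the Quadratic Mass Relation and Exact Wald Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polymer Schwarzschild black hole of Bodendorfer, Mele and Münch has independent black and white hole masses. Mele, Münch and Pateloudis found that, if $M_{WH}\propto M_{BH}^2$ is imposed, the large mass expansion of $\int dM_{BH}/T$ contains a logarithm. We derive both this relation and the entropy, for an infinite class of polymerisation functions. Suppose that a family of these spacetimes obeys, at large radius, a common local covariant equation for the metric, of any finite order, which reduces smoothly to Einstein's with corrections starting at order $\hbar$. We show that the masses are then exactly quadratically related. Next we construct an analytic covariant action for the spherically symmetric sector. It has a Birkhoff theorem, contains both masses as integration constants, and is regular at the horizons and at the asymmetric bounce. Its Wald entropy obeys a first law for independent variations of the masses and a nonlinear second law. The logarithmic correction is fixed by one Taylor coefficient of the polymerisation function, and for the usual sine the whole entropy is elementary. Finally, we show that no covariant theory with such a family of solutions can reduce to Einstein gravity with positive Newton constant on both sides of the bounce.

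## 1 Introduction

The entropy of a black hole is one of the few quantities on which different approaches to quantum gravity can be compared. Many of them predict a logarithmic correction to the area law [1, 2]. Effective models provide a corrected metric, and hence a temperature, and their entropy is usually defined by integrating $dM/T$. This integral need not be a physical entropy [3, 4]. In a covariant theory the entropy is a Noether charge of the action, and the first law is a consequence of the field equations [5, 6].

The difficulty is acute for the polymer black hole of [7, 8], in which a bounce joins two asymptotic regions with independent masses $M_{BH}$ and $M_{WH}$. There $\int dM_{BH}/T$ depends on the path chosen in the mass plane. Equal masses were favoured in [7, 8] on the basis of the onset of quantum effects. Mele, Münch and Pateloudis [9] then showed that the path $M_{WH}=M_{BH}^2/m$ gives a logarithmic leading correction, while other paths give other corrections. They evaluated the integral numerically and at large mass. They left open whether anything more fundamental selects the quadratic relation, and what part the second mass plays in the thermodynamics.

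Much has since been learned about obtaining covariant dynamics from static metrics, with Hamiltonian methods [10, 11] and with two-dimensional Horndeski actions [12–15]. Wald entropies are known for large classes of these theories [16, 17], including some with logarithmic terms [17]. The reconstructions accept essentially any one-parameter family, so by themselves they select no mass relation. The Horndeski construction also requires the mass to be a function of the areal radius and its gradient. We will see that no such theory with a regular Einstein limit describes both sides of the present bounce. Extensions with a dynamical regularisation scale have been explored in [18].

In this work we obtain three main results. First, locality and a regular Einstein limit force the quadratic mass relation, with no ansatz for its form. Second, the whole two-mass family solves one explicit covariant action, through the bounce and down to the extremal configuration. Third, the Wald entropy of this action is a state function of both masses. It contains the logarithm of [9] and cannot decrease under the null energy condition. None of these results is tied to the sine polymerisation.

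Sec. 2 solves the model for general polymerisation functions. Sec. 3 derives the mass relation and the action. Sec. 4 treats the thermodynamics, and Sec. 5 discusses the scope of the results. The field equations are derived in Appendix A. We set $G=c=\hbar=1$ and write $M=M_{BH}$, $W=M_{WH}$.

## 2 The Model

### 2.1 Classical Theory

Following [7, 9], we take a fiducial cell of unit coordinate length in the $t$-direction and the line element

$$ds^2=-a\,dt^2+\frac{n}{a}\,dr^2+b^2d\Omega_2^2 .$$

The canonical variables obey $\{v_k,k\}=\{v_j,j\}=1$. Evolution in $r$ is generated by $\sqrt n\,\mathcal H$, and

$$\mathcal H=3v_kKJ+v_jJ^2-2\approx0,\qquad b^2=v_kJ,\qquad a=\frac{v_jJ+v_kK}{2v_kJ^2}. \tag{2.1}$$

The classical theory has $K=k$ and $J=j$.

### 2.2 Effective Quantum Theory

In the effective theory we set

$$J=\frac{h_j(\lambda_jj)}{\lambda_j},\qquad K=\frac{h_k(\lambda_kk)}{\lambda_k}.$$

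The model of [7–9] has $h_j=h_k=\sin$. We allow each $h$ to be any odd real-analytic function that is positive on $(0,\pi)$ and satisfies $h'(0)=1$ and $h(\pi-s)=h(s)$. General polymerisations of the Schwarzschild interior were also studied in [19]. We write

$$h_j(s)=s-\frac{\sigma}{6}s^3+O(s^5),$$

so that $\sigma=1$ for the sine.

For each $h$, define

$$u(s)=\int_s^{\pi/2}\frac{ds'}{h(s')},\qquad H(u)=\frac1{h(s(u))}.$$

Then $H$ is positive, even and analytic on $\mathbb R$. For a suitable constant $\gamma>0$, the function $z=e^{-u}/\gamma$ is odd and analytic in $s$ near zero, with unit slope. For $h_j$ it reads $z=s+\sigma s^3/12+\dots$. Inverting gives

$$H=\frac{F(z^2)}{z},\qquad F(0)=1,\qquad F_j(z^2)=1+\frac{\sigma}{4}z^2+O(z^4), \tag{2.2}$$

with $F$ analytic near zero. For the sine, $H=\cosh u$, $\gamma=1/2$ and $F=1+z^2/4$.

Hamilton's equations give

$$\frac{dj}{dr}=-\sqrt n\,J^2,\qquad \frac{dk}{dr}=-3\sqrt n\,KJ,\qquad v_kK=C_0=\text{const}.$$

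We take $C_0>0$ and $\lambda_jj,\lambda_kk\in(0,\pi)$. Since $dk/K=3\,dj/J$, the solution is

$$\frac1J=\lambda_jH_j(u),\qquad \frac1K=\lambda_kH_k(3u+q),\qquad du=\sqrt n\,J\,dr,$$

with $q$ constant. Eq. (2.1) then yields $b^2=C_0J/K$ and $a=(1-C_0J)/(J^2b^2)$.

By (2.2), $a$ tends to a positive constant $L_\infty^2$ as $u\to+\infty$. We choose $\sqrt n=L_\infty$ and define $\tau=L_\infty t$, $2M=C_0/L_\infty$ and $\ell=\lambda_j/L_\infty$. The metric becomes

$$ds^2=-f\,d\tau^2+\frac{dr^2}{f}+b^2d\Omega_2^2=-f\,dv^2+2\,dv\,dr+b^2d\Omega_2^2, \tag{2.3}$$

$$f=\frac{w(w-2M)}{b^2},\qquad b^2=\frac{2\lambda_kM\,H_k(3u+q)}{w},\qquad w=\ell H_j(u),\qquad dr=w\,du. \tag{2.4}$$

The normalisation $f\to1$ relates the constants by

$$e^q=\frac{\ell^3}{\nu M},\qquad \nu:=\frac{2\gamma_k\lambda_k}{\gamma_j^3}. \tag{2.5}$$

We fix the origin of $r$ by requiring $r-w\to0$ as $u\to+\infty$. Then $u$, $w$, $b$ and $f$ are analytic functions of $(r,M,\ell)\in\mathbb R\times\mathbb R_+^2$. Horizons lie at $w=2M$.

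Because $H_j$ and $H_k$ are even, the metric keeps its form under

$$(u,q,M,\ell,\tau)\mapsto(-u,-q,e^{-q}M,e^{-q}\ell,e^{q}\tau).$$

The white hole end $u\to-\infty$ therefore has mass $W=e^{-q}M$ and length scale $\tilde\ell=e^{-q}\ell$, where

$$\ell^3=\nu\frac{M^2}{W},\qquad \tilde\ell^{\,3}=\nu\frac{W^2}{M}. \tag{2.6}$$

For the sine, $\nu=8\lambda_k$, and we recover the metric of [7, 9] with their coordinate $x=\sinh u$. For every polymerisation, **the quadratic relation $W=M^2/m$ is equivalent to $\ell$ being constant**, with $m=\ell^3/\nu$.

To describe the black hole end, put $\rho=\gamma_j\ell e^u$. Then

$$w=\rho\,F_j\!\left(\frac{\ell^2}{\rho^2}\right),\qquad b^2=\rho^2\,\frac{F_k(4\lambda_k^2M^2/\rho^6)}{F_j(\ell^2/\rho^2)}. \tag{2.7}$$

From now on $g_{ab}$, $\nabla$, $\Box$ and $R$ refer to the two-dimensional $(v,r)$ geometry. By (2.7), both $f$ and $\chi:=(\nabla b)^2$ are analytic in $1/b$ and equal $1-2M/b+O(b^{-2})$. Moreover,

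$$\Box b^2=\frac1w\,\partial_u\big[(w-2M)\,\partial_u\ln b^2\big],$$

and the square bracket equals $2\rho-4M+\sigma\ell^2/\rho+O(\rho^{-2})$. Hence

$$\Box b^2-2=-\frac{3\sigma\ell^2}{2b^2}+O(b^{-3}). \tag{2.8}$$

## 3 Covariant Dynamics

### 3.1 Mass Relation: Locality and the Einstein Limit

The left side of (2.8) is $b^2g^{ab}G_{ab}$, where $G$ is the four-dimensional Einstein tensor. It vanishes in vacuum general relativity. We ask which local corrections to this equation can reproduce (2.8).

Call $Y$ a *dimensionless invariant* if it is a complete contraction of a product of $b$, $R$ and their covariant derivatives, multiplied by the power of $b$ that makes it invariant under $(g_{ab},b)\mapsto(s^2g_{ab},sb)$. Examples are $\chi$, $b\Box b$ and $b^2R$. Each takes a constant value $Y^0$ on Minkowski space. A *regular equation* is one of the form

$$\Box b^2-2=\mathcal N(\epsilon;Y_1,\dots,Y_p),\qquad \epsilon=\frac1b, \tag{3.1}$$

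where $\mathcal N$ is $C^2$ near $(0;Y^0)$ and $\mathcal N(0;Y)=0$. The last condition says that Einstein's equation is recovered when all lengths are scaled up. We say that the corrections *start at second order* if also $\partial_\epsilon\mathcal N(0;Y)=0$. This holds when they come in powers of $\hbar G/b^2$.

The order of the derivatives is unrestricted, and no action is assumed. The class includes the spherical reduction of Einstein gravity with finitely many polynomial higher-curvature terms. It also includes the Horndeski equations of [13–15], whose trace is

$$\beta\,\Box b=(\partial_\chi\alpha-\partial_b\beta)\chi-\alpha,$$

provided $\alpha$ and $\beta/b$ are smooth in $(\epsilon,\chi)$ and take their Einstein values $2(1-\chi)$ and $-2$ at $\epsilon=0$.

Fix $h_j$, $h_k$ and $\lambda_k$, with $\sigma\neq0$. Let $\mathcal R$ be an arbitrary set of mass pairs $(M,W)$. We prove the following two statements.

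- **(A)** *If the black hole ends of all solutions in $\mathcal R$ obey one regular equation whose corrections start at second order, then $W=M^2/m$ on $\mathcal R$ for a single constant $m$.*
- **(B)** *Allow first-order corrections. Suppose that the black hole ends obey one regular equation, that the white hole ends obey a possibly different one, and that $\mathcal R$ has more than five elements. Then $W=M^2/m$ on all of $\mathcal R$, or $M=W^2/m$ on all of $\mathcal R$.*

Use $b$ as the radial coordinate. By scale invariance, each $Y_i$ is a smooth function of finitely many of the quantities $(b\partial_b)^nf$ and $(b\partial_b)^n\chi$, with no explicit dependence on $b$. The expansions below (2.7) therefore give

$$Y_i=Y_i^0+c_iM\epsilon+O(\epsilon^2),$$

where the numbers $c_i$ do not depend on the solution. All pure $Y$-derivatives of $\mathcal N$ vanish at $\epsilon=0$. Taylor's theorem then gives, on each solution,

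$$\mathcal N=\epsilon\,\mathcal N_\epsilon+\epsilon^2\Big(\tfrac12\mathcal N_{\epsilon\epsilon}+M\sum_ic_i\,\mathcal N_{\epsilon Y_i}\Big)+o(\epsilon^2),$$

with the derivatives evaluated at $(0;Y^0)$. Comparing with (2.8), we find $\mathcal N_\epsilon=0$ and

$$\ell^2=p_0+p_1M,\qquad p_0=-\frac{\mathcal N_{\epsilon\epsilon}}{3\sigma},\qquad p_1=-\frac{2}{3\sigma}\sum_ic_i\,\mathcal N_{\epsilon Y_i}. \tag{3.2}$$

We expanded in the radius and not in the mass, so (3.2) is exact for every member of $\mathcal R$. If the corrections start at second order, then $p_1=0$ and $\ell$ is constant. By (2.6), this proves (A).

For (B), the same argument at the other end gives $\tilde\ell^2=\tilde p_0+\tilde p_1W$. Suppose that $p_1\tilde p_1\ne0$. Then $\ell$ determines the solution through

$$M=\frac{\ell^2-p_0}{p_1},\qquad W=\frac{\nu M^2}{\ell^3},\qquad \tilde\ell=\frac{\nu M}{\ell^2}.$$

The white hole condition becomes

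$$\nu(\ell^2-p_0)^2(\nu-\tilde p_1\ell)=\tilde p_0\,p_1^2\,\ell^4 .$$

This equation has degree five, so $\mathcal R$ has at most five elements, contrary to assumption. Thus $\ell$ or $\tilde\ell$ is constant, which proves (B). The two alternatives differ only in which end is called the black hole.

Conversely, the quadratic relation satisfies the hypotheses of both statements. Assume $\ell^2=p_0+p_1M$ and put $y_1=1/\rho$, $y_2=M/\rho$. The arguments of $F_j$ and $F_k$ in (2.7) become $p_0y_1^2+p_1y_1y_2$ and $4\lambda_k^2y_1^4y_2^2$. Hence $\epsilon$, $\chi$ and $\Box b^2$ are analytic in $(y_1,y_2)$. At $y_1=0$ they obey

$$\epsilon=0,\qquad \partial_{y_1}\epsilon=1,\qquad \chi=1-2y_2,\qquad \Box b^2=2 .$$

The inverse function theorem gives a regular equation with $\mathcal N=\mathcal N(\epsilon;\chi)$, which is even in $\epsilon$ when $p_1=0$. For $W=M^2/m$ this applies at both ends, because $\ell$ is constant and $\tilde\ell^2\propto W$.

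Two consequences are worth noting. First, the symmetric relation $W=M$ fails already at one end, since $\ell^2=(\nu M)^{2/3}$ is not affine in $M$. It would require a correction proportional to the power $2/3$ of the curvature.

Second, one regular equation cannot hold at both ends of more than five solutions. We would have $p_1=\tilde p_1=0$, which fixes $\ell$ and $\tilde\ell$, and hence both masses. A global description must therefore go beyond such equations, and we now obtain one with auxiliary fields.

### 3.2 Action and Birkhoff Theorem

Let $b_h(u,\ell)$ be the function $b$ of (2.4)–(2.5) evaluated at $M=w/2$. It is the horizon radius of the solution whose horizon lies at $u$. From now on a prime denotes $\partial_r$ at fixed $M$ and $\ell$, and the subscripts $M$, $\ell$ denote the other partial derivatives. Define

$$X(r,\ell)=2\int_0^{u}b_h^2(\bar u,\ell)\,d\bar u,\qquad B(r,M,\ell)=\frac{4+X'f_M}{f}. \tag{3.3}$$

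We have $X'=2b_h^2/w>0$. The function $f$ vanishes only at $M=w/2$, and there $f_M=-2w/b_h^2=-4/X'$. This zero is simple, and the numerator of $B$ vanishes on it. Thus $B$ is analytic on all of $\mathbb R\times\mathbb R_+^2$, and

$$Bf-X'f_M=4. \tag{3.4}$$

Now regard $r$, $M>0$ and $\ell>0$ as scalar fields on a connected two-dimensional spacetime. With a further scalar $\Lambda$ and a one-form $\mathcal A$, consider

$$I=\frac14\int d^2x\sqrt{-g}\,\Big[XR+X''(\nabla r)^2+B\,\nabla r\!\cdot\!\nabla M+(X'f)'+\Lambda\big((\nabla r)^2-f\big)\Big]+\int\ell\,d\mathcal A . \tag{3.5}$$

Matter is coupled minimally to the four-dimensional metric $g_{ab}dx^adx^b+b^2(r,M,\ell)\,d\Omega_2^2$, and is not coupled to $\mathcal A$.

The idea of designing a dilaton action around a prescribed solution is taken from [12–15]. The constraint is of the type used in [20], and the last term is the standard way of turning a parameter into a conserved charge [21]. The new ingredient is the pair (3.3). It removes any need to solve $(\nabla r)^2=f$ for $M$ or to use $b$ as a coordinate.

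For the sine the coefficients are elementary. Put $w=\sqrt{r^2+\ell^2}$, $\rho=(r+w)/2$, $D=\rho^3+\lambda_k^2M^2/\rho^3$ and $D_h=D|_{M=w/2}$. Then

$$b^2=\frac Dw,\qquad f=\frac{w^2(w-2M)}{D},\qquad X'=\frac{2D_h}{w^2},\qquad B=-\frac{\lambda_k^2}{\rho^3w^2}\Big(w+2M+\frac{4MD_h}{D}\Big).$$

As $\ell,\lambda_k\to0$ at fixed $r>0$, we get $b\to r$, $X'\to2r$ and $B\to0$. Up to a topological term, the Lagrangian becomes the reduced Einstein–Hilbert one, $\frac14[r^2R+2(\nabla r)^2+2]$. The constraint then merely defines the Misner–Sharp mass.

Varying $\mathcal A$ and $\Lambda$ gives $\ell=\text{const}$ and $(\nabla r)^2=f$. As shown in Appendix A, the metric equation is then

$$X'\big(g_{ab}\Box r-\nabla_a\nabla_br-\tfrac12g_{ab}f'\big)+\Lambda\nabla_ar\nabla_br+B\big(\nabla_{(a}r\nabla_{b)}M-\tfrac12g_{ab}\nabla r\!\cdot\!\nabla M\big)=8\pi b^2T_{ab}, \tag{3.6}$$

and it implies the mass balance

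$$\nabla_aM=4\pi b^2\,(T_{ab}-g_{ab}T^c{}_c)\,\nabla^br . \tag{3.7}$$

In vacuum $M$ is therefore constant. The trace of (3.6) and the equation for $M$ become

$$X'(\Box r-f')+f\Lambda=0,\qquad B(\Box r-f')+f_M\Lambda=0 .$$

By (3.4), this linear system has determinant $-4$ everywhere. Hence $\Lambda=0$ and $\Box r=f'$. Eq. (3.6) and the equation for $r$ reduce to

$$\nabla_a\nabla_br=\tfrac12f'g_{ab},\qquad R=-f''. \tag{3.8}$$

The first equation makes $\varepsilon^{ab}\nabla_br$ a Killing vector. So either $dr\ne0$ on an open dense set, or $r$ is constant.

Where $dr\neq0$, choose a null coordinate $v$ independent of $r$. The constraint gives $g=-N^2f\,dv^2+2N\,dv\,dr$ for some $N\ne0$. The $rr$-component of (3.8) gives $\partial_rN=0$, and a redefinition of $v$ sets $N=1$. This is the metric (2.3), which in turn satisfies both equations (3.8).

If $r$ is constant, then $f=f'=0$ and $R=-f''$. This is the near-horizon geometry of a degenerate horizon, which for the sine is $AdS_2\times S^2$. In both cases the equation for $\ell$ only determines $d\mathcal A$.

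We conclude that *the vacuum solutions of (3.5) are locally the polymer black holes with arbitrary positive masses, together with the near-horizon geometries of their degenerate horizons.* Each polymer black hole solves the equations for all $r\in\mathbb R$. The charge $\ell$, and hence $M^2/W$, stays constant in the presence of matter.

## 4 Quantum Corrected Thermodynamics

We consider the outer horizon on the black hole side, located at the largest root $u_h$ of $w=2M$. For the sine we put $\mu=\ell/2$, so that $M=\mu\cosh u_h$ and $\mu$ is the extremal mass.

### 4.1 Temperature and Specific Heat

The surface gravity gives

$$T=\frac{f'}{4\pi}\bigg|_{u_h}=\frac{\partial_uw}{4\pi b_h^2}\bigg|_{u_h}. \tag{4.1}$$

For the sine this agrees with [9]. In that case

$$b_h^2=\frac{\mu^2e^{3u_h}}{2\cosh u_h}+\frac{\lambda_k^2}{2\mu^2}e^{-3u_h}\cosh u_h,\qquad \frac1T=\frac{2\pi\mu\,e^{3u_h}}{\sinh2u_h}+\frac{\pi\lambda_k^2}{\mu^3}e^{-3u_h}\coth u_h . \tag{4.2}$$

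The logarithms of the two terms in $1/T$ have second derivatives $4/\sinh^22u_h$ and $4\cosh2u_h/\sinh^22u_h$. Thus $1/T$ is strictly convex in $u_h$, and it diverges at both ends of $(0,\infty)$. The specific heat at fixed $\ell$ therefore has exactly one pole. It is positive at lower masses and negative at higher ones. This proves, for all $m$ and $\lambda_k$, the behaviour plotted in [9].

The link with a generalized uncertainty principle, found at leading order in [9], also has an exact form. The horizon condition is $2M=\rho+\mu^2/\rho$. This is the saturated relation $\Delta q\,\Delta p=1+\mu^2(\Delta p)^2$ of [22], with $\Delta q=2M$ and $\Delta p=1/\rho$. The temperature is

$$T=\frac{\Delta p}{4\pi}\;\frac{1-\mu^4/\rho^4}{1+\lambda_k^2M^2/\rho^6}.$$

It first departs from the value $\Delta p/4\pi$ at relative order $M^{-4}$.

### 4.2 Entropy: Noether Charge, First Law, and Logarithmic Correction

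For a two-dimensional Lagrangian $\mathcal L$ with no derivatives of the curvature, the Wald entropy is $4\pi\,\partial\mathcal L/\partial R$ at the horizon [5, 6]. For (3.5) this gives

$$S=\pi X(r_h,\ell)=2\pi\int_0^{u_h}b_h^2\,du . \tag{4.3}$$

This is a function of the two masses, and no path in the mass plane enters its definition.

To obtain the first law, differentiate $f(r_h,M,\ell)=0$ and multiply by $X'/4$. Using $X'f_M=-4$ and $X'dr_h=dX-X_\ell\,d\ell$, we find

$$dM=T\,dS+\Phi\,d\ell,\qquad \Phi=\tfrac14\big(X'f_\ell-X_\ell f'\big)\big|_{r_h}. \tag{4.4}$$

Appendix A shows that $\Phi$ is the potential of $\mathcal A$ at the horizon relative to infinity. In terms of the masses,

$$dM=T\,dS+\frac{\ell\,\Phi}{3}\left(2\frac{dM}{M}-\frac{dW}{W}\right). \tag{4.5}$$

The second mass thus enters as a charge. Along a quadratic relation the work term vanishes, and $\int dM/T$ is the change in entropy. Along other relations the integral also contains the work term.

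At large mass and fixed $\ell$, we set $2M=w$ in (2.7). Then $b_h^2/\rho^2$ is analytic in $\rho^{-2}$, and

$$b_h^2=\rho^2-\frac{\sigma\ell^2}{4}+O(\rho^{-2}).$$

We integrate with $du=d\rho/\rho$ and eliminate $\rho$ in favour of the area $A=4\pi b_h^2$. The result is

$$S=\frac A4-\frac{\pi\sigma\ell^2}{4}\,\ln\frac{A}{\ell^2}+\sum_{n\ge0}\frac{s_n}{A^n}. \tag{4.6}$$

The series converges for large $A$, because $\rho^{-2}$ is an analytic function of $1/A$. There are no further logarithms. At given $\ell$, the logarithmic coefficient is independent of the curvature polymerisation $h_k$, and it depends on $h_j$ only through $\sigma$. This establishes, for the whole class, the link between finite-length effects and the logarithm suggested in [9]. By (2.8), the coefficient can also be read off far from the horizon:

$$-\frac{\pi\sigma\ell^2}{4}=\frac\pi6\lim_{b\to\infty}b^4g^{ab}G_{ab}. \tag{4.7}$$

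Eq. (4.6) is not special to the action (3.5). In any theory covered by statement (A), $\ell$ is constant along the family. An entropy obeying $dM=T\,dS$ must then equal (4.3) up to a constant.

For the sine, put $\xi=e^{2u_h}$. Eq. (4.2) becomes

$$b_h^2=\frac{\mu^2\xi^2}{1+\xi}+\frac{\lambda_k^2(1+\xi)}{4\mu^2\xi^2},$$

and $dS=\pi b_h^2\,d\xi/\xi$ at fixed $\mu$. Hence

$$\boxed{\;S=\pi\mu^2\left[\xi-1-\ln\frac{1+\xi}{2}\right]+\frac{\pi\lambda_k^2}{8\mu^2}\left[3-\frac2\xi-\frac1{\xi^2}\right]\;} \tag{4.8}$$

where

$$P=\Big(\frac{MW}{\lambda_k}\Big)^{1/3},\qquad \mu=\frac MP,\qquad \xi=\big(P+\sqrt{P^2-1}\big)^2 .$$

This holds on the whole region $MW\ge\lambda_k$ where horizons exist. For large area,

$$S=\frac A4-\frac{\pi\ell^2}{4}\ln\frac{A}{2\pi\ell^2}+\frac{3\pi\lambda_k^2}{2\ell^2}+O(A^{-1}),$$

whose logarithmic coefficient is the one found in [9]. The vanishing of (4.8) at extremality is a normalisation. Adding a function of $\ell$ to $X$ changes $S$ and $\mathcal A$ but leaves the metric unchanged.

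One further requirement fixes $\ell$ in the sine model: that the bounce lie between the horizons for every $M>\mu$. On a given solution,

$$\partial_u\ln b^2=3\tanh(3u+q)-\tanh u,\qquad e^q=\frac{m}{\mu\cosh u_h}.$$

If $m\ne\mu$ and $u_h$ is small, this expression has no zero in $[-u_h,u_h]$, so the requirement fails. If $m=\mu$, then $-u_h<q<0$. The expression is then positive for $u\ge u_h$ and negative for $u\le-u_h$, so the requirement holds. Since $\mu^3=m\lambda_k$, it is equivalent to $m=\sqrt{\lambda_k}$. This is the value for which [9] found the extremal horizon to coincide with the bounce. The logarithmic term is then $-\pi\lambda_k\ln A$.

### 4.3 Accretion, Evaporation, and the Second Law

The action also describes time-dependent black holes. For any smooth positive function $M(v)$, take $\Lambda=0$ and

$$ds^2=-f\big(r,M(v),\ell\big)\,dv^2+2\,dv\,dr+b^2\big(r,M(v),\ell\big)\,d\Omega_2^2 . \tag{4.9}$$

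Appendix A shows that this is an exact solution sourced by null dust with $T_{vv}=(4\pi b^2)^{-1}dM/dv$. In particular, the evaporation history of [9] along the quadratic relation is realised by a prescribed negative ingoing flux.

Consider now any smooth spherically symmetric solution whose matter obeys the null energy condition. Let $k^a$ be tangent to a future-directed, affinely parametrised radial null geodesic, and let a dot denote the derivative along it. Contracting (3.6) with $k^ak^b$ gives

$$\ddot r-\psi\,\dot r=-\frac{8\pi b^2}{X'}\,T_{ab}k^ak^b\le0,\qquad \psi=\frac{\Lambda\dot r+B\dot M}{X'} .$$

Since $X'>0$, the function $\psi$ is continuous, and $\dot r\,e^{-\int\psi}$ is non-increasing. If $\dot r\le0$ at one point, then $\dot r\le0$ at all later points. A ray that reaches $r=+\infty$ therefore has $\dot r>0$ throughout.

The event horizon of this asymptotic region is a limit of such rays, so $\dot r\ge0$ along it. As $\ell$ is constant, the entropy $S=\pi X$ of its cross-sections obeys

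$$\dot S=\pi X'\dot r\ \ge\ 0 . \tag{4.10}$$

The argument adapts the focusing proof of the area theorem [23]. It assumes neither small perturbations nor a stationary final state.

### 4.4 The White Hole Side

The action (3.5) reproduces the vacuum geometry beyond the bounce. It does not approach the Einstein–Hilbert action there, since $X\to-\infty$. Some departure of this kind is unavoidable.

Suppose that a covariant theory has a one-parameter family of solutions with metric (2.3), with all fields regular for $r\in\mathbb R$ and invariant under $\partial_v$. For a variation within the family, the Iyer–Wald form $\delta Q-\partial_v\!\cdot\theta$ is closed [6]. Here $Q$ is the Noether charge and $\theta$ the symplectic potential. Its integral over a sphere is therefore independent of $r$.

Assume that at the two ends this integral tends to its Einstein value, with Newton constants $G_\pm$ and no contribution from other charges. That value is $(dr/db)\,\delta M_{MS}/G_\pm$, where $M_{MS}=b(1-\chi)/2$. At the black hole end $dr/db\to1$ and $M_{MS}\to M$. At the white hole end $dr/db\to-e^q=-M/W$ and $M_{MS}\to W$. Thus

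$$\frac{\delta M}{G_+}=-\frac MW\,\frac{\delta W}{G_-},\qquad\text{that is,}\qquad \frac{G_-}{G_+}=-\frac{d\ln W}{d\ln M}. \tag{4.11}$$

The two constants have opposite signs whenever the masses increase together. The exchange symmetry of the metrics, used in [9] to infer the white hole thermodynamics, therefore does not extend to a covariant action that is Einsteinian at both ends.

## 5 Discussion and Outlook

In [9] the logarithmic correction resulted from one choice of mass relation among many. We have shown that this choice is forced by a common local field equation with a regular Einstein limit. The resulting entropy is the Noether charge of the action (3.5). It is defined for independent masses, obeys the first law (4.5) and the second law (4.10), and has the closed form (4.8) in the original model.

These conclusions have a definite scope. The selection of the mass relation needs $\sigma\ne0$ and an equation of the form (3.1). It can be evaded by non-smooth functions of the curvature, by nonlocal terms, or by additional long-range fields whose charges vary along the family. The action covers the spherically symmetric sector only. It reproduces the polymer metrics rather than the off-shell polymer Hamiltonian, so it does not conflict with the no-go result of [24]. Its coupling to matter is a choice, and the second law was proved for that choice. One-loop contributions to the logarithm are not included, and near the extremal mass the effective description itself may fail.

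Two questions remain. One is whether a four-dimensional extension of (3.5) has well-behaved non-spherical perturbations. The other is whether the sign reversal (4.11) signals an instability of the white hole region.

## Appendix A: Field Equations and Horizon Potential

After varying (3.5), we use $\nabla\ell=0$ and $(\nabla r)^2=f$. The two-dimensional Einstein tensor vanishes identically, so the metric equation is $E_{ab}=8\pi b^2T_{ab}$ with

$$E_{ab}=g_{ab}\Box X-\nabla_a\nabla_bX+(X''+\Lambda)\nabla_ar\nabla_br+B\nabla_{(a}r\nabla_{b)}M-\tfrac12g_{ab}\big[X''f+B\,\nabla r\!\cdot\!\nabla M+(X'f)'\big].$$

Substituting $\nabla_a\nabla_bX=X'\nabla_a\nabla_br+X''\nabla_ar\nabla_br$ gives (3.6). The trace is $E^c{}_c=X'(\Box r-f')+\Lambda f$.

Differentiating the constraint gives $2\nabla^br\,\nabla_a\nabla_br=f'\nabla_ar+f_M\nabla_aM$. Therefore

$$(E_{ab}-g_{ab}E^c{}_c)\nabla^br=\tfrac12(Bf-X'f_M)\nabla_aM=2\nabla_aM,$$

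which is (3.7).

The scalars enter the matter action only through $b$, so their equations are sourced only by the tangential pressure. Suppose that this pressure vanishes. Using $(X'f_M)'=(Bf)'$, the equation for $M$ is

$$B(\Box r-f')+\Lambda f_M=0 . \tag{A.1}$$

For $\Lambda=0$, the equation for $r$ is

$$X'(R+f'')-2X''(\Box r-f')-B\,\Box M-B_M(\nabla M)^2=0 . \tag{A.2}$$

The metric (4.9) has $R=-f''$, $\Box r=f'$ and $\Box M=(\nabla M)^2=0$, so (A.1) and (A.2) hold. It also obeys

$$\nabla_a\nabla_br=\tfrac12f'g_{ab}+\tfrac12f_M\frac{dM}{dv}\nabla_av\nabla_bv,$$

$$\nabla_{(a}r\nabla_{b)}M-\tfrac12g_{ab}\nabla r\!\cdot\!\nabla M=\tfrac12f\frac{dM}{dv}\nabla_av\nabla_bv .$$

By (3.4), $E_{ab}=2(dM/dv)\nabla_av\nabla_bv$. This is the null dust source stated in Sec. 4.3.

Finally, take a static solution with $\mathcal A=\mathcal A_v(r)\,dv$ and orientation $dv\wedge dr$. The equation for $\ell$ reads

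$$4\mathcal A_v'=-X_\ell f''+X_\ell''f+\partial_\ell(X'f)' ,$$

and it is solved by

$$\mathcal A_v=\tfrac14\big[-X_\ell f'+2X_\ell'f+X'f_\ell\big].$$

As $r\to+\infty$, Eq. (2.7) and $r=\rho+O(\rho^{-1})$ give $X_\ell=O(\ln r)$, $X_\ell'=O(r^{-1})$ and $f',f_\ell=O(r^{-2})$. Thus $\mathcal A_v$ vanishes at infinity. At the horizon it equals the coefficient $\Phi$ in (4.4).
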